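\documentclass[twoside,reqno,12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Amin}{A_{\min}}

\begin{document}

\title[Weyl's law for the indefinite Laplacian]{Weyl's law for the indefinite Laplacian and its failure at the critical contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotics of the large eigenvalues of $-\operatorname{div}(\sigma\nabla)$ in a bounded domain of $\R^n$, where $\sigma$ jumps from $1$ to $-\kappa$ across a smooth interface. If $\kappa\ne1$ or $n=2$, the positive and the negative eigenvalues obey Weyl's law with remainder $\cO(\lambda^{(n-1)/2})$. If $\kappa=1$ and $n\ge3$, Weyl's law fails for every interface. Under a curvature condition, which is also necessary, it is replaced by a law of order $\lambda^{n-1}$ with optimal remainder. We also describe the transition between the two regimes.
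\end{abstract}

\maketitle

\section{Introduction and statement of results}

Divergence form operators with a sign-changing coefficient describe the contact of an ordinary medium with a metal or a negative index material. The case of opposite coefficients on the two sides of the interface, called the critical contrast, underlies the perfect lens of \cite{Pendry}. The solvability of such transmission problems has been studied extensively, see for instance \cite{BCC,CS,Nguyen,Ola}.

For a smooth interface and a non-critical contrast, the operator is selfadjoint and has compact resolvent \cite{BDR}. At the critical contrast the transmission problem is no longer elliptic. It was found in \cite{Ola} that the loss of regularity is then governed by the dimension and by the curvature of the interface. A selfadjoint realization on a rectangle was constructed in \cite{BK}, and smooth interfaces were treated in \cite{CPP}. According to the latter paper, the essential spectrum in the plane is $\{0\}$, whereas for a strictly convex inclusion in higher dimensions the resolvent is compact.

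Less is known about the distribution of the eigenvalues. Bounds of Weyl order were obtained in \cite{MMV} under a coercivity hypothesis which excludes the critical contrast. We are not aware of an asymptotic formula at the critical contrast for a general interface. Here we find the asymptotics for all contrasts and show that in dimensions $n\ge 3$ the critical case obeys a different law.

We now describe the setting. Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with $C^\infty$ boundary. Let $\Omega_-\Subset\Omega$ be a non-empty open set with $C^\infty$ boundary $\Gamma$, and put $\Omega_+=\Omega\setminus\overline{\Omega}_-$. Given $\kappa>0$, let $\sigma=1$ in $\Omega_+$ and $\sigma=-\kappa$ in $\Omega_-$. We write $u_\pm=u|_{\Omega_\pm}$ and
\[
\tau u=\p_{\nu_+}u_+-\kappa\,\p_{\nu_-}u_-\quad\text{on }\Gamma,
\]
where $\nu_\pm$ is the exterior unit normal of $\Omega_\pm$. The operator $\Amin$ in $L^2(\Omega)$ acts as $-\sigma\Delta$ in $\Omega_\pm$, and its domain consists of all $u\in H^2(\Omega_+)\oplus H^2(\Omega_-)$ such that
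\[
u_+=0\ \text{ on }\p\Omega,\qquad u_+=u_-\ \text{ and }\ \tau u=0\ \text{ on }\Gamma.
\]
It is symmetric and real, so it has selfadjoint extensions.

Let $\II$ be the second fundamental form of $\Gamma$, with the sign for which $\II>0$ when $\Omega_-$ is a ball. On the unit tangent bundle $S\Gamma$ we define
\[
q(x,\omega)=\operatorname{tr}\II_x-\II_x(\omega,\omega).
\]
We identify vectors with covectors and extend $q$ to $T^*\Gamma\setminus0$ as a function homogeneous of degree zero. Three cases will be distinguished:
\begin{itemize}
\item[(a)] $\kappa\ne1$;
\item[(b)] $\kappa=1$ and $n=2$;
\item[(c)] $\kappa=1$, $n\ge3$, and $q$ has no zeros.
\end{itemize}
Case (c) includes all inclusions with $\II>0$. In the three cases $\Amin$ is essentially selfadjoint, and the spectrum of its closure $A$ is discrete away from $0$; see \cite{CPP} and Proposition \ref{prop_krein} below. We denote by $N_\pm(\lambda)$ the number of eigenvalues of $\pm A$ in $[1,\lambda]$, counted with multiplicity, and we put $w_n=(2\pi)^{-n}\vol\{\xi\in\R^n:|\xi|<1\}$.

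\begin{thm}
\label{thm_weyl}
In the cases \emph{(a)} and \emph{(b)} we have, as $\lambda\to\infty$,
\begin{align*}
N_+(\lambda)&=w_n|\Omega_+|\,\lambda^{n/2}+\cO(\lambda^{(n-1)/2}),\\
N_-(\lambda)&=w_n|\Omega_-|\,(\lambda/\kappa)^{n/2}+\cO(\lambda^{(n-1)/2}).
\end{align*}
\end{thm}

Our main result concerns the remaining case.

\begin{thm}
\label{thm_main}
In the case \emph{(c)} we have, as $\lambda\to\infty$,
\begin{equation}
\label{eq_main}
N_\pm(\lambda)=c_\pm\lambda^{n-1}+w_n|\Omega_\pm|\,\lambda^{n/2}+\cO(\lambda^{n-2}),
\end{equation}
where
\[
c_\pm=\frac{1}{(n-1)(2\pi)^{n-1}}\int_{\{\pm q>0\}}|q|^{1-n}\,d\omega\,dS .
\]
For concentric balls the remainder for $N_+$ is not $o(\lambda^{n-2})$.
\end{thm}

\textbf{Remark}. The volume term in \eqref{eq_main} exceeds the remainder precisely in the physical dimension $n=3$. If in addition the principal curvatures $k_1,k_2$ of $\Gamma$ are positive, then
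\begin{equation}
\label{eq_three}
\begin{aligned}
N_+(\lambda)&=\frac{\lambda^2}{8\pi}\int_\Gamma\frac{k_1+k_2}{(k_1k_2)^{3/2}}\,dS+\frac{|\Omega_+|}{6\pi^2}\lambda^{3/2}+\cO(\lambda),\\
N_-(\lambda)&=\frac{|\Omega_-|}{6\pi^2}\lambda^{3/2}+\cO(\lambda).
\end{aligned}
\end{equation}

The next theorem shows that Weyl's law fails for all interfaces, and that the condition on $q$ in Theorem \ref{thm_main} cannot be weakened. For a selfadjoint operator $T$ and an interval $I$, let $N(T;I)\le\infty$ be the rank of the spectral projection $1_I(T)$.

\begin{thm}
\label{thm_all}
Let $\kappa=1$ and $n\ge3$, let $\Gamma$ be arbitrary, and let $A$ be any selfadjoint extension of $\Amin$. Then
\[
\lim_{\lambda\to\infty}\frac{N(A;[-\lambda,\lambda])}{\lambda^{n-1}}=\frac{1}{(n-1)(2\pi)^{n-1}}\int_{S\Gamma}|q|^{1-n}\,d\omega\,dS\in(0,\infty].
\]
The limit is finite if and only if $q$ has no zeros.
\end{thm}

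\begin{cor}
\label{cor_ball}
Let $n=3$, $\kappa=1$, and let $\Omega_-$ be a ball. Suppose that another pair $(\Omega',\Omega'_-)$, with $\Omega_-'$ connected, has a selfadjoint realization which is unitarily equivalent to $A$. Then $\Omega'_-$ is a ball of the same radius.
\end{cor}

The passage from Theorem \ref{thm_weyl} to Theorem \ref{thm_all} is visible when $1-\kappa$ is of the size $1/\lambda$.

\begin{thm}
\label{thm_near}
Let $n\ge3$, let $\Gamma$ be arbitrary, and fix $t\in\R\setminus\{0\}$. If $\kappa=1-t/\lambda$, then
\[
\lim_{\lambda\to\infty}\frac{N_\pm(\lambda)}{\lambda^{n-1}}=\frac{1}{(2\pi)^{n-1}}\vol\big\{(x,\xi)\in T^*\Gamma:\ 0<\pm\big(t|\xi|^2+q(x,\xi)|\xi|\big)<1\big\}.
\]
\end{thm}

The proofs proceed as follows. In Section \ref{sec_red} we write the resolvent of $A$ in terms of the decoupled Dirichlet problem and a pseudodifferential operator $B$ on $\Gamma$. This is a formula of Krein type, as in \cite{CPP}. The cancellation of principal symbols at $\kappa=1$ goes back to \cite{Ola}, and the function $q$ also governs the plasmonic eigenvalues of $\Gamma$, see \cite{Grieser,MR}. Together with the Ky Fan inequalities, the resolvent formula already gives the leading order in the case (c). To reach the remainders we have to control the Dirichlet resolvent at a large real energy, arbitrarily close to its poles. This is done in Section \ref{sec_layer}, at the price of $\cO(\lambda^{(n-1)/2})$ linear conditions. In Section \ref{sec_count} we count eigenvalues by the index of a form on $\Gamma$, an idea due to \cite{Friedlander}, see also \cite{Safarov}, and prove Theorems \ref{thm_weyl}, \ref{thm_main} and \ref{thm_near}. Theorem \ref{thm_all} and its corollary are proved in Section \ref{sec_all}. The appendix states the known results on which we rely.

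Two questions are not settled here. When $n\ge3$ and $q$ has a zero, we do not decide whether the spectrum at $\kappa=1$ is discrete. In the case (b) we do not study the eigenvalues near $0$.

\section{Reduction to an operator on the interface}
\label{sec_red}

Let $P_0$ be the operator $-\sigma\Delta$ with Dirichlet conditions on $\p\Omega_+$ and on $\p\Omega_-$. It is selfadjoint and invertible, and its resolvent is compact. Let $a\in\R\setminus\spec P_0$. For $f\in C^\infty(\Gamma)$ we define $v=\gamma f=\gamma_af$ by
\[
(-\sigma\Delta-a)v=0\ \text{ in }\Omega_\pm,\qquad v_\pm=f\ \text{ on }\Gamma,\qquad v_+=0\ \text{ on }\p\Omega.
\]
Green's formula gives $((P_0-a)w,\gamma f)=-(\tau w,f)$ for $w$ in the domain of $P_0$. Thus
\begin{equation}
\label{eq_green}
\tau(P_0-a)^{-1}=-\gamma^*.
\end{equation}
In terms of the Dirichlet--to--Neumann maps of the appendix, we put
\[
M=M(a)=\tau\gamma=\Lambda_+(a)-\kappa\Lambda_-(-a/\kappa),\qquad G=\gamma^*\gamma.
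\]
By (A2), $G$ is a positive, injective, classical pseudodifferential operator with principal symbol $|\xi|^{-1}$. Hence $G^{\pm1/2}$ are classical elliptic operators \cite{Seeley1}. We define
\[
J=\gamma G^{-1/2},\qquad B=G^{-1/2}MG^{-1/2}.
\]
The map $J:L^2(\Gamma)\to L^2(\Omega)$ is an isometry, and $B$ is formally selfadjoint.

\begin{prop}
\label{prop_symbol}
The order $m$ and the principal symbol $b$ of $B$ are
\begin{align*}
m&=2,& b&=(1-\kappa)|\xi|^2,&&\text{if }\kappa\ne1,\\
m&=1,& b&=q(x,\xi)|\xi|,&&\text{if }\kappa=1,\ n\ge3,\\
m&=0,& b&=-a,&&\text{if }\kappa=1,\ n=2.
\end{align*}
\end{prop}

\begin{proof}
By (A1),
\begin{equation}
\label{eq_M}
M=(1-\kappa)\sqrt{-\Delta_\Gamma}+M',
\end{equation}
where $M'$ has order zero and principal symbol $(1+\kappa)q/2$. This proves the first two statements. Applying $\tau$ to the identity $\gamma_a=\gamma_0+aP_0^{-1}\gamma_a$ and using \eqref{eq_green} at the point $0$, we get $M(a)=M(0)-a\gamma_0^*\gamma_a$. If $\kappa=1$ and $n=2$, then $M(0)$ is smoothing by (A1). So $M(a)$ has order $-1$ and principal symbol $-a|\xi|^{-1}$, by (A2).
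\end{proof}

\begin{prop}
\label{prop_krein}
In the cases \emph{(a)}, \emph{(b)}, \emph{(c)}, the operator $\Amin$ is essentially selfadjoint. For all real $a$ outside a countable set, $B$ is invertible and
\begin{equation}
\label{eq_krein}
(A-a)^{-1}=(P_0-a)^{-1}+JB^{-1}J^*.
\end{equation}
\end{prop}

\begin{proof}
Being symmetric, $\Amin$ has at most countably many eigenvalues. Choose $a\ne0$ different from these and outside $\spec P_0$. Then $M$ is elliptic. If $Mf=0$, then $f$ is smooth and $\gamma f$ lies in the kernel of $\Amin-a$, so $f=0$. Therefore $M$ and $B$ are invertible, and $B^{-1}$ has order $-m\le0$. The right hand side of \eqref{eq_krein} is thus a bounded selfadjoint operator,
\[
K=(P_0-a)^{-1}+\gamma M^{-1}\gamma^*.
\]

Let $u$ be in the domain of $\Amin$, and put $F=(\Amin-a)u$, $f=u|_\Gamma$. Then $u=(P_0-a)^{-1}F+\gamma f$, and by \eqref{eq_green} the condition $\tau u=0$ reads $Mf=\gamma^*F$. Hence $u=KF$. Conversely, if $F_\pm\in C^\infty(\overline\Omega_\pm)$, the same computation shows that $KF$ is in the domain of $\Amin$ and that $(\Amin-a)KF=F$. So the inverse of $\Amin-a$ is the restriction of $K$ to a dense subspace, and the claim follows by taking closures.
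\end{proof}

In the cases (a) and (c) the resolvent \eqref{eq_krein} is compact. In the case (b) it differs from $-a^{-1}JJ^*$ by a compact operator, so the essential spectrum of $A$ is contained in $\{0\}$.

\section{Resolvent estimates in a boundary layer}
\label{sec_layer}

The index of a Hermitian form, denoted by $\ind$, is the maximal dimension of a subspace on which the form is negative definite. A bounded form of index $r$ on a Hilbert space is non-negative on a subspace of codimension $r$.

Let $U\subset\R^n$ be a bounded open set with $C^\infty$ boundary, and let $\rho=\dist(\cdot,\p U)$. Let $\lambda$ be large and not a Dirichlet eigenvalue of $U$. We put
\[
R=(-\Delta_D-\lambda)^{-1},\qquad Q(w)=\|\nabla w\|^2-\lambda\|w\|^2,\quad w\in H^1_0(U).
\]
We split $U$ at the scale of the wavelength,
\[
\delta=\frac{1}{4\sqrt\lambda},\qquad L_\delta=\{x\in U:\rho<\delta\},\qquad U_\delta=\{x\in U:\rho>\delta\}.
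\]
The constants in this section do not depend on the distance from $\lambda$ to the Dirichlet spectrum.

\begin{lem}
\label{lem_layer}
On a subspace of $L^2(L_\delta)\subset L^2(U)$ of codimension $\cO(\lambda^{(n-1)/2})$ we have
\[
|(RF,F)|\le16\|\rho F\|^2 .
\]
\end{lem}

\begin{proof}
Let $n_D(V)$ and $n_N(V)$ be the numbers of Dirichlet and Neumann eigenvalues of an open set $V$ which are less than $\lambda$. Thus $\ind Q=n_D(U)$. Take a smooth vector field on $\overline U$ equal to $\nabla\rho$ near $\p U$. Its flow at time $\delta$ maps $U$ onto $U_\delta$, with differential $I+\cO(\delta)$. By the min--max principle, the eigenvalues of $U_\delta$ and of $U$ agree up to factors $1+\cO(\delta)$. So (A3) gives
\begin{equation}
\label{eq_counts}
n_N(U_\delta)-n_D(U)=\cO(\lambda^{(n-1)/2}),\qquad n_D(U)-n_D(U_\delta)=\cO(\lambda^{(n-1)/2}).
\end{equation}
On $H^1_0(U)\oplus L^2(L_\delta)$ we consider the two forms
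\begin{equation}
\label{eq_Spm}
\begin{aligned}
S_\pm(w,F)&=Q(w)-2\Re(w,F)\pm16\|\rho F\|^2\\
&=Q(w-RF)-(RF,F)\pm16\|\rho F\|^2.
\end{aligned}
\end{equation}

Suppose that $(RF,F)>16\|\rho F\|^2$ for all non-zero $F$ in a space of dimension $r$. The second line of \eqref{eq_Spm} gives $\ind S_+\ge n_D(U)+r$. On the other hand, Hardy's inequality along the normals shows that for small $\delta$,
\[
\int_{L_\delta}\rho^{-2}|w|^2\,dx\le8\int_{L_\delta}|\nabla w|^2\,dx .
\]
Since $\lambda\le(16\rho^2)^{-1}$ in $L_\delta$, the first line of \eqref{eq_Spm} yields
\[
S_+(w,F)\ge Q(w)-\frac1{16}\int_{L_\delta}\rho^{-2}|w|^2\,dx\ge\int_{U_\delta}\big(|\nabla w|^2-\lambda|w|^2\big)dx .
\]
Hence $\ind S_+\le n_N(U_\delta)$, and $r\le n_N(U_\delta)-n_D(U)$.

Suppose next that $(RF,F)<-16\|\rho F\|^2$ for all non-zero $F$ in a space $\mathcal F$ of dimension $r$. By the second line of \eqref{eq_Spm}, the index of $S_-$ on $H^1_0(U)\oplus\mathcal F$ equals $n_D(U)$. Let $E$ be spanned by the Dirichlet eigenfunctions of $U_\delta$ with eigenvalues less than $\lambda$, extended by zero. Then $(w,F)=0$ for $w\in E$, so $S_-$ is negative definite on $E\oplus\mathcal F$. Hence $r\le n_D(U)-n_D(U_\delta)$.

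By \eqref{eq_counts}, both forms $16\|\rho F\|^2\pm(RF,F)$ have index $\cO(\lambda^{(n-1)/2})$, which proves the lemma.
\end{proof}

The same bound holds for solutions of a fixed elliptic equation, although these are not supported in the layer.

\begin{lem}
\label{lem_harm}
Let $z$ belong to a fixed bounded subset of $\R$. The space of solutions $v\in L^2(U)$ of $(-\Delta-z)v=0$ has a subspace of codimension $\cO(\lambda^{(n-1)/2})$ on which
\[
|(Rv,v)|\le C\|\rho v\|^2 .
\]
\end{lem}

\begin{proof}
Take $\chi\in C^\infty(\overline U)$ with $0\le\chi\le1$, such that $\chi=1$ for $\rho\le\delta/2$, $\chi=0$ for $\rho\ge\delta$, and $\p^\alpha\chi=\cO(\delta^{-|\alpha|})$. Put
\[
\mu=\lambda-z,\qquad g=(1-\chi)v\in C_0^\infty(U),\qquad F=\chi v+\mu^{-1}[\Delta,\chi]v\in L^2(L_\delta).
\]
We have $(-\Delta-\lambda)g=-\mu g+[\Delta,\chi]v$. Hence $v=F-\mu^{-1}(-\Delta-\lambda)g$, and $Rv=RF-\mu^{-1}g$. Using this twice, we obtain
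\begin{equation}
\label{eq_Rv}
(Rv,v)=(F,RF)-\mu^{-1}(F,g)-\mu^{-1}(g,v).
\end{equation}
The function $[\Delta,\chi]v$ is supported in $\{\delta/2\le\rho\le\delta\}$. Since $\mu\delta^2$ is bounded from below, Caccioppoli's inequality gives
\[
\|\mu^{-1}[\Delta,\chi]v\|\le C\|v\|_{L^2(\{\delta/4<\rho<2\delta\})}.
\]
Therefore $\|\rho F\|\le C\|\rho v\|$. On the support of $g$ we have $\mu^{-1}\le C\rho^2$, so the last two terms in \eqref{eq_Rv} are $\cO(\|\rho v\|^2)$. The map $v\mapsto F$ is linear, and it remains to require that $F$ lies in the subspace of Lemma \ref{lem_layer}.
\end{proof}

\begin{prop}
\label{prop_key}
Fix $a\notin\spec P_0$. For every real $\lambda\notin\spec P_0$ with $|\lambda|$ large, there is a subspace of $L^2(\Gamma)$ of codimension $\cO(|\lambda|^{(n-1)/2})$ on which
\[
|((P_0-\lambda)^{-1}J\varphi,J\varphi)|\le C\|\varphi\|^2_{H^{-1}(\Gamma)} .
\]
The constants are uniform for $\kappa\in[1/2,2]$ and $a$ near $0$.
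\end{prop}

\begin{proof}
Let $v=J\varphi$. By (A2),
\[
\|\dist(\cdot,\Gamma)v\|\le C\|G^{-1/2}\varphi\|_{H^{-3/2}(\Gamma)}\le C\|\varphi\|_{H^{-1}(\Gamma)}.
\]
Let $\lambda>0$. The contribution of $v_+$ is estimated by Lemma \ref{lem_harm} with $U=\Omega_+$ and $z=a$. In $\Omega_-$ we have $(P_0-\lambda)^{-1}=-(-\kappa\Delta_D+\lambda)^{-1}$. So the contribution of $v_-$ is at most
\[
\kappa^{-1}((-\Delta_D)^{-1}v_-,v_-)\le C\|\dist(\cdot,\Gamma)v_-\|^2
\]
in absolute value, by Hardy's inequality. For $\lambda<0$ we exchange the two sides and use Lemma \ref{lem_harm} in $\Omega_-$, with the energy $|\lambda|/\kappa$ and $z=-a/\kappa$.
\end{proof}

\section{Counting the eigenvalues}
\label{sec_count}

We write out the argument for $N_+$, taking $a>0$ in Proposition \ref{prop_krein}. For $N_-$ one takes $a<0$ and replaces $A$, $P_0$, $B$, $a$ by their negatives. This preserves \eqref{eq_krein} and Proposition \ref{prop_key}.

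\subsection{An inertia formula}
Let $\lambda>a$ lie outside the spectra of $A$ and $P_0$. Such values are dense and the counting functions are monotone, so it suffices to consider them. Put
\[
\mu=\lambda-a,\qquad s=1/\mu,\qquad K=(A-a)^{-1},\qquad K_0=(P_0-a)^{-1}.
\]
The operator $T=s-K_0$ is invertible, and
\[
\ind(s-K)=N(A;(a,\lambda)),\qquad \ind T=N(P_0;(a,\lambda)).
\]
We introduce the bounded selfadjoint operator
\[
X=J^*T^{-1}J=\mu+\mu^2J^*(P_0-\lambda)^{-1}J .
\]
By Proposition \ref{prop_key}, on a subspace of codimension $\cO(\lambda^{(n-1)/2})$,
\begin{equation}
\label{eq_X}
\big|(X\varphi,\varphi)-\mu\|\varphi\|^2\big|\le C\lambda^2\|\varphi\|^2_{H^{-1}(\Gamma)}.
\end{equation}
Fix $\eps\in(0,1)$. If $\varphi$ is also orthogonal to the eigenfunctions of $-\Delta_\Gamma$ with eigenvalues below $2C\lambda/\eps$, we get for large $\lambda$
\begin{equation}
\label{eq_Xeps}
(1-\eps)\lambda\|\varphi\|^2\le(X\varphi,\varphi)\le(1+\eps)\lambda\|\varphi\|^2 .
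\end{equation}
This holds on a subspace of codimension $\cO_\eps(\lambda^{(n-1)/2})$.

In each of the three cases, $L^2(\Gamma)$ has an orthonormal basis of eigenfunctions of $B$, with eigenvalues $b_j\ne0$. In the case (b) this is so because $B+a$ is compact, and then $b_j\to-a$. Let $E_l$ be the span of the first $l$ eigenfunctions. Let $B_l$, $X_l$ be the compressions of $B$, $X$ to $E_l$, and put
\[
J_l=J|_{E_l},\qquad K_l=K_0+J_lB_l^{-1}J_l^*,\qquad l\ge1 .
\]

\begin{prop}
\label{prop_inertia}
For all sufficiently large $l$, depending on $\lambda$, we have
\begin{equation}
\label{eq_inertia}
D(\lambda):=N(A;(a,\lambda))-N(P_0;(a,\lambda))=\ind(B_l-X_l)-\ind B_l .
\end{equation}
\end{prop}

\begin{proof}
Consider the form $(Tu,u)+2\Re(J\varphi,u)+(B\varphi,\varphi)$ on $L^2(\Omega)\oplus E_l$. We compute its index by completing the square, once in $\varphi$ and once in $u$. This gives
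\[
\ind(s-K_l)+\ind B_l=\ind T+\ind(B_l-X_l).
\]
It remains to show that $\ind(s-K_l)\to\ind(s-K)$. In the cases (a) and (c) this holds because $K_l\to K$ in norm and $s\notin\spec K$.

In the case (b), the compact operators $K_l$ decrease for $l\ge l_0$ and converge strongly to $K$. So $\ind(s-K_l)$ decreases to a limit $r\ge\ind(s-K)$. Take isometries $I_l:\mathbb C^r\to L^2(\Omega)$ with $I_l^*K_lI_l\ge s$, and let $I$ be a weak limit of a subsequence. For $l\ge l'\ge l_0$ we have $I_l^*K_{l'}I_l\ge s$, and the compactness of $K_{l'}$ gives $I^*K_{l'}I\ge s$. Letting $l'\to\infty$, we get $I^*KI\ge s\ge sI^*I$. Thus $I$ is injective and $K\ge s$ on its range. Since $s\notin\spec K$, it follows that $r\le\ind(s-K)$.
\end{proof}

By (A3),
\begin{equation}
\label{eq_P0}
N(P_0;(a,\lambda))=w_n|\Omega_+|\lambda^{n/2}+\cO(\lambda^{(n-1)/2}).
\end{equation}
For $-P_0$ the leading term is $w_n|\Omega_-|(\lambda/\kappa)^{n/2}$. Restricting a form to a subspace of codimension $r$ lowers its index by at most $r$. So \eqref{eq_Xeps} and \eqref{eq_inertia} imply
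\begin{equation}
\label{eq_rough}
N\big(B;(0,(1-\eps)\lambda)\big)-r\le D(\lambda)\le N\big(B;(0,(1+\eps)\lambda)\big)+r,
\end{equation}
with $r=\cO_\eps(\lambda^{(n-1)/2})$.

\subsection{Proof of Theorem \ref{thm_weyl}}
In the case (a), $B$ is elliptic of order two on a manifold of dimension $n-1$, so $N(B;(0,2\lambda))=\cO(\lambda^{(n-1)/2})$ by (A4). In the case (b), $B$ has only finitely many positive eigenvalues. In both cases \eqref{eq_rough} with $\eps=1/2$ gives $D(\lambda)=\cO(\lambda^{(n-1)/2})$. Since $N_+(\lambda)=N(A;(a,\lambda))+\cO(1)$, the theorem follows from \eqref{eq_P0}. \qed

\subsection{Proof of Theorem \ref{thm_main}}
Now $B$ is elliptic of order one and invertible, so $\|\varphi\|_{H^{-1}(\Gamma)}\le C\|B^{-1}\varphi\|$. By \eqref{eq_X}, on a subspace of codimension $\cO(\lambda^{(n-1)/2})$ the form of $X$ lies between those of $x_-(B)$ and $x_+(B)$, where
\[
x_\pm(\beta)=\mu\pm C_1\lambda^2\beta^{-2}.
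\]
Hence, up to $\cO(\lambda^{(n-1)/2})$, the number $D(\lambda)$ lies between the two numbers
\[
D_\pm=\#\{j\le l:\ b_j<x_\pm(b_j)\}-\#\{j\le l:\ b_j<0\},
\]
for all large $l$.

By (A4) there are $\cO(\lambda^{(n-1)/2})$ indices with $b_j^2\le4C_1\lambda$. For the other indices we have $x_\pm(b_j)\ge\lambda/2$ when $\lambda$ is large. Among these, an index with $b_j<0$ contributes $0$ to $D_\pm$, and an index with $0<b_j<\lambda/2$ contributes $1$. If $b_j\ge\lambda/2$, then $|x_\pm(b_j)-\lambda|\le C_2:=a+4C_1$. We conclude that
\[
N(B;(0,\lambda-C_2))-r\le D(\lambda)\le N(B;(0,\lambda+C_2))+r,\qquad r=\cO(\lambda^{(n-1)/2}).
\]
The principal symbol of $B$ is $q|\xi|$, and
\[
(2\pi)^{1-n}\vol\{0<\pm q|\xi|<1\}=c_\pm .
\]
Since $(n-1)/2\le n-2$, (A4) gives $D(\lambda)=c_+\lambda^{n-1}+\cO(\lambda^{n-2})$. Together with \eqref{eq_P0} this proves \eqref{eq_main}.

Let finally $\Omega$ and $\Omega_-$ be concentric balls. All operators then preserve the decomposition into spherical harmonics. On the sum of the components of degree at most $\eps\lambda$, the rank of $K-K_0$ is $\cO((\eps\lambda)^{n-1})$. These components therefore contribute $\cO((\eps\lambda)^{n-1}+\lambda^{n/2})$ to $N_+(\lambda)$. As $c_+>0$, for a small fixed $\eps$ and all large $\lambda$ there is an eigenvalue in $[1,\lambda]$ belonging to a degree greater than $\eps\lambda$. Its multiplicity is at least $\lambda^{n-2}/C$. Jumps of this size are incompatible with a remainder $o(\lambda^{n-2})$. \qed

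\subsection{Proof of Theorem \ref{thm_near}}
For each $\kappa=1-t/\lambda$ we are in the case (a). We choose an admissible $a$ in a fixed small interval $(0,a_0)$, $a_0<1$. The constants in \eqref{eq_P0} and \eqref{eq_rough} are independent of $\kappa$ and $a$. By \eqref{eq_M}, with $h=1/\lambda$,
\[
hB=th^2Q_2+hQ_1 .
\]
Here $Q_2$ and $Q_1$ stay in bounded sets of formally selfadjoint classical operators of orders $2$ and $1$. Their principal symbols are $|\xi|^2$ and $\frac12(1+\kappa)q|\xi|$. By (A5), for every $\theta>0$,
\[
\lambda^{1-n}N(B;(0,\theta\lambda))\longrightarrow V(\theta):=(2\pi)^{1-n}\vol\{0<t|\xi|^2+q|\xi|<\theta\}.
\]
The function $V$ is continuous and tends to zero as $\theta\to0$. We apply \eqref{eq_rough} at energies close to $\theta\lambda$, let $\lambda\to\infty$, and then let $\eps\to0$. Since $n/2<n-1$, we obtain
\[
\lambda^{1-n}N(A;(a,\theta\lambda))\to V(\theta),\qquad\theta>0 .
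\]
Small values of $\theta$ show that the eigenvalues in $(a,1)$ are negligible. Values of $\theta$ near $1$ then give $\lambda^{1-n}N_+(\lambda)\to V(1)$. \qed

\section{Arbitrary interfaces at the critical contrast}
\label{sec_all}

\subsection{Proof of Theorem \ref{thm_all}}
We take $a=0$ in the definitions of Section \ref{sec_red}; the operator $B$ need not be elliptic or invertible. For $\varphi\in C^\infty(\Gamma)$, put
\[
u=J\varphi+P_0^{-1}JB\varphi .
\]
This function is smooth up to the boundary in $\Omega_\pm$, continuous across $\Gamma$, and zero on $\p\Omega$. Since $\gamma^*J=G^{1/2}$, \eqref{eq_green} gives
\[
\tau u=MG^{-1/2}\varphi-G^{1/2}B\varphi=0 .
\]
So $u$ is in the domain of $\Amin$, and $Au=JB\varphi$.

Fix $\eps\in(0,1)$. The operator $B^2-\eps\Delta_\Gamma$ is non-negative and elliptic, with principal symbol $(q^2+\eps)|\xi|^2$. Let $Z$ be the span of its eigenfunctions with eigenvalues at most $\lambda^2$. Then $\|B\varphi\|\le\lambda\|\varphi\|$ on $Z$, and by (A4),
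\[
\lambda^{1-n}\dim Z\to\frac{1}{(n-1)(2\pi)^{n-1}}\int_{S\Gamma}(q^2+\eps)^{(1-n)/2}\,d\omega\,dS .
\]
We require in addition that $JB\varphi$ be orthogonal to the eigenfunctions of $P_0$ with eigenvalues in $[-\lambda/\eps,\lambda/\eps]$. These are $\cO_\eps(\lambda^{n/2})=o(\lambda^{n-1})$ linear conditions. Under them $\|P_0^{-1}JB\varphi\|\le\eps\|\varphi\|$, and hence
\[
\|u\|\ge(1-\eps)\|\varphi\|,\qquad\|Au\|\le\lambda'\|u\|,\qquad\lambda'=\frac{\lambda}{1-\eps}.
\]
By the spectral theorem, $N(A;[-\lambda',\lambda'])\ge\dim Z-o(\lambda^{n-1})$. We let $\lambda\to\infty$ and then $\eps\to0$. Monotone convergence gives
\begin{equation}
\label{eq_liminf}
\liminf_{\lambda\to\infty}\frac{N(A;[-\lambda,\lambda])}{\lambda^{n-1}}\ge\frac{1}{(n-1)(2\pi)^{n-1}}\int_{S\Gamma}|q|^{1-n}\,d\omega\,dS .
\end{equation}

If $q$ has no zeros, the theorem follows from Theorem \ref{thm_main}. Suppose that $q(p)=0$ for some $p\in S\Gamma$. If $dq(p)\ne0$, then $q$ is a local coordinate, and $|q|^{1-n}$ is not integrable near $p$. If $dq(p)=0$, then $|q|^{1-n}\ge\dist(\cdot,p)^{2-2n}/C$ near $p$. This is not integrable either, because $\dim S\Gamma=2n-3$. So both sides of \eqref{eq_liminf} are infinite, and the proof is complete. \qed

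\subsection{Proof of Corollary \ref{cor_ball}}
For $n=3$ we have $q=k_1\sin^2\theta+k_2\cos^2\theta$, where $\theta$ is the angle between $\omega$ and the first principal direction. If $k_1,k_2>0$, then
\[
\int_0^{2\pi}q^{-2}\,d\theta=\frac{\pi(k_1+k_2)}{(k_1k_2)^{3/2}},
\]
which gives \eqref{eq_three}. For a ball of radius $R_0$ we find $c_+=R_0^4$ and $c_-=0$.

We mark the quantities of the second pair by primes. By Theorem \ref{thm_all}, $q'$ has no zeros. Theorem \ref{thm_main} then gives $c'_+=R_0^4$, $c'_-=0$ and $|\Omega_-'|=4\pi R_0^3/3$. Since $c'_-=0$, we have $q'>0$, that is, $k_1',k_2'>0$. The connected set $\Omega'_-$ is therefore convex, and $\int_{\Gamma'}k'_1k'_2\,dS=4\pi$. The inequality $k'_1+k'_2\ge2(k'_1k'_2)^{1/2}$, the Cauchy--Schwarz inequality and the isoperimetric inequality give
\[
R_0^4=c_+'\ge\frac1{4\pi}\int_{\Gamma'}\frac{dS}{k'_1k'_2}\ge\frac{|\Gamma'|^2}{(4\pi)^2}\ge R_0^4 .
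\]
Thus equality holds in the isoperimetric inequality, and $\Omega'_-$ is a ball of radius $R_0$. \qed

\appendix

\section{Basic facts on boundary operators and counting functions}

\textbf{(A1)} Let $z\in\R$ not be a Dirichlet eigenvalue of $\Omega_\pm$. Put $\Lambda_\pm(z)f=\p_{\nu_\pm}v|_\Gamma$, where $(-\Delta-z)v=0$ in $\Omega_\pm$, $v=f$ on $\Gamma$, and $v=0$ on $\p\Omega_\pm\setminus\Gamma$. Then $\Lambda_\pm(z)$ is a formally selfadjoint classical pseudodifferential operator. The difference $\Lambda_\pm(z)-\sqrt{-\Delta_\Gamma}$ has order zero and principal symbol $\pm q/2$, see \cite[Chapter 12, Appendix C]{Taylor}; the parameter $z$ enters only at the order $-1$. If $n=2$ and $z=0$, this difference is smoothing \cite{Edward}.

\textbf{(A2)} The two components of $\gamma_a$ are Poisson operators in the sense of \cite{BdM}, see also \cite{Grubb}. In boundary normal coordinates their principal symbol-kernel is $e^{-x_n|\xi|}$. They map $H^{-1/2}(\Gamma)$ to $L^2(\Omega_\pm)$ and $H^{3/2}(\Gamma)$ to $H^2(\Omega_\pm)$. The composition $\gamma_{a'}^*\gamma_a$ is a classical pseudodifferential operator of order $-1$, with principal symbol
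\[
2\int_0^\infty e^{-2x_n|\xi|}\,dx_n=|\xi|^{-1}.
\]
Multiplication by a smooth defining function of $\Gamma$ lowers the order of a Poisson operator by one. Hence
\[
\|\dist(\cdot,\Gamma)\gamma_af\|_{L^2(\Omega)}\le C\|f\|_{H^{-3/2}(\Gamma)} .
\]
The operators in (A1) and (A2) depend smoothly on the parameters, away from the Dirichlet spectra.

\textbf{(A3)} For a bounded open set $U\subset\R^n$ with $C^\infty$ boundary, the numbers of Dirichlet and of Neumann eigenvalues less than $\lambda$ are both equal to $w_n|U|\lambda^{n/2}+\cO(\lambda^{(n-1)/2})$, see \cite{Ivrii,Seeley2}.

\textbf{(A4)} Let $T$ be a selfadjoint classical pseudodifferential operator on $\Gamma$ of order $m>0$, with positive principal symbol $p$. By \cite{Hormander},
\[
N(T;(-\infty,\lambda))=(2\pi)^{1-n}\vol\{p<1\}\,\lambda^{(n-1)/m}+\cO(\lambda^{(n-2)/m}).
\]
If $B$ is selfadjoint, elliptic of order $m>0$ and invertible, this applies to $|B|$, which is classical by \cite{Seeley1}. If moreover $m=1$ and $n\ge3$, then $n_\pm(\lambda)=N(\pm B;(0,\lambda))$ satisfy
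\[
n_\pm(\lambda)=(2\pi)^{1-n}\vol\{0<\pm b<1\}\,\lambda^{n-1}+\cO(\lambda^{n-2}),
\]
where $b$ is the principal symbol. Indeed, the positive elliptic operators $|B|$ and $\frac32|B|-\frac12B$ have the counting functions $n_+(\lambda)+n_-(\lambda)$ and $n_+(\lambda)+n_-(\lambda/2)$. Subtracting their asymptotics and summing over $\lambda,\lambda/2,\lambda/4,\dots$ gives the formula for $n_-$, and hence for $n_+$.

\textbf{(A5)} Let $t\ne0$, and let $Q_1,Q_2$ be as in the proof of Theorem \ref{thm_near}. Put $p=t|\xi|^2+q|\xi|$. For every bounded interval $I$, as $h\to0$,
\[
N(th^2Q_2+hQ_1;I)=(2\pi h)^{1-n}\big(\vol p^{-1}(I)+o(1)\big).
\]
This is the semiclassical Weyl law, see \cite[Chapter 9]{DS}. The operator is semibounded and elliptic at infinity, and the level sets of $p$ have measure zero. The singularity of $p$ at $\xi=0$ is removed by cutting off the frequencies $|h\xi|\le\eta$. This changes the operator by $\cO(\eta+h)$ in norm, and one concludes by the min--max principle, letting $\eta\to0$ after $h\to0$.

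\begin{thebibliography}{99}

\bibitem{BK} J. Behrndt and D. Krej\v{c}i\v{r}\'{\i}k, \emph{An indefinite Laplacian on a rectangle}, J. Anal. Math. \textbf{134} (2018), 501--522.

\bibitem{BCC} A.-S. Bonnet-Ben Dhia, L. Chesnel and P. Ciarlet, Jr., \emph{$T$-coercivity for scalar interface problems between dielectrics and metamaterials}, ESAIM Math. Model. Numer. Anal. \textbf{46} (2012), 1363--1387.

\bibitem{BDR} A.-S. Bonnet-Ben Dhia, M. Dauge and K. Ramdani, \emph{Analyse spectrale et singularit\'es d'un probl\`eme de transmission non coercif}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{328} (1999), 717--720.

\bibitem{BdM} L. Boutet de Monvel, \emph{Boundary problems for pseudo-differential operators}, Acta Math. \textbf{126} (1971), 11--51.

\bibitem{CPP} C. Cacciapuoti, K. Pankrashkin and A. Posilicano, \emph{Self-adjoint indefinite Laplacians}, J. Anal. Math. \textbf{139} (2019), 155--177.

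\bibitem{CS} M. Costabel and E. Stephan, \emph{A direct boundary integral equation method for transmission problems}, J. Math. Anal. Appl. \textbf{106} (1985), 367--413.

\bibitem{DS} M. Dimassi and J. Sj\"ostrand, \emph{Spectral asymptotics in the semi-classical limit}, Cambridge University Press, 1999.

\bibitem{Edward} J. Edward, \emph{An inverse spectral result for the Neumann operator on planar domains}, J. Funct. Anal. \textbf{111} (1993), 312--322.

\bibitem{Friedlander} L. Friedlander, \emph{Some inequalities between Dirichlet and Neumann eigenvalues}, Arch. Rational Mech. Anal. \textbf{116} (1991), 153--160.

\bibitem{Grieser} D. Grieser, \emph{The plasmonic eigenvalue problem}, Rev. Math. Phys. \textbf{26} (2014), 1450005.

\bibitem{Grubb} G. Grubb, \emph{Distributions and operators}, Graduate Texts in Mathematics 252, Springer, 2009.

\bibitem{Hormander} L. H\"ormander, \emph{The spectral function of an elliptic operator}, Acta Math. \textbf{121} (1968), 193--218.

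\bibitem{Ivrii} V. Ivrii, \emph{Second term of the spectral asymptotic expansion of the Laplace--Beltrami operator on manifolds with boundary}, Funct. Anal. Appl. \textbf{14} (1980), 98--106.

\bibitem{MMV} R. Mandel, Z. Moitier and B. Verf\"urth, \emph{Nonlinear Helmholtz equations with sign-changing diffusion coefficient}, C. R. Math. Acad. Sci. Paris \textbf{360} (2022), 513--538.

\bibitem{MR} Y. Miyanishi and G. Rozenblum, \emph{Eigenvalues of the Neumann--Poincar\'e operator in dimension 3: Weyl's law and geometry}, St. Petersburg Math. J. \textbf{31} (2020), 371--386.

\bibitem{Nguyen} H.-M. Nguyen, \emph{Limiting absorption principle and well-posedness for the Helmholtz equation with sign changing coefficients}, J. Math. Pures Appl. \textbf{106} (2016), 342--374.

\bibitem{Ola} P. Ola, \emph{Remarks on a transmission problem}, J. Math. Anal. Appl. \textbf{196} (1995), 639--658.

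\bibitem{Pendry} J. B. Pendry, \emph{Negative refraction makes a perfect lens}, Phys. Rev. Lett. \textbf{85} (2000), 3966--3969.

\bibitem{Safarov} Yu. Safarov, \emph{On the comparison of the Dirichlet and Neumann counting functions}, Amer. Math. Soc. Transl. Ser. 2 \textbf{225} (2008), 191--204.

\bibitem{Seeley1} R. Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. \textbf{10} (1967), 288--307.

\bibitem{Seeley2} R. Seeley, \emph{An estimate near the boundary for the spectral function of the Laplace operator}, Amer. J. Math. \textbf{102} (1980), 869--902.

\bibitem{Taylor} M. Taylor, \emph{Partial differential equations II. Qualitative studies of linear equations}, Springer, 1996.

\end{thebibliography}

\end{document}
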